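# The sharp sampling rate for nonnegative power spectrum recovery with random samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Eldar showed that a power spectrum occupying $K$ of $N$ bins is determined by the covariance of $M>K$ sampling channels. For samplers with independent subgaussian entries, we find the exact asymptotic number of channels needed for recovery by nonnegative least squares, with a matching converse. This proves a conjectured phase transition of Luo, Ma, Xu and Wang for Gaussian and Rademacher samplers. We also lower the best known condition for uniform stable recovery from $M^2\gtrsim K\log^2(eN/K)$ to the optimal $M^2\gtrsim K\log(eN/K)$.

## 1. The problem and the results

Let $A$ be an $M\times N$ sampling matrix with columns $a_i$. A power spectrum $x\in\mathbb R_+^N$ is observed through the covariance
$$\Phi x=A\operatorname{diag}(x)A^*=\sum_i x_i a_ia_i^*.$$
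Thus $\Phi$ is the Khatri–Rao product $\bar A\odot A$. The total sampling rate is $M/N$ times the Nyquist rate.

Fix $S\subset[N]$ with $|S|=K\ge1$, and let $\mathcal C=\{h\in\mathbb R^N:h_{S^c}\ge0\}$. Call $S$ *recoverable* if $\ker\Phi\cap\mathcal C=\{0\}$. In that case every $x\ge0$ with support $S$ is the only nonnegative solution of $\Phi z=\Phi x$, so a convex program finds it without knowing $S$ or $K$. Otherwise no such $x$ is the only solution.

### Previous results

* **Full-spark samplers.** Cohen and Eldar [1] prove uniqueness when $M>N/2$ without sparsity, $M>K/2$ for a known support, and $M>K$ for an unknown support.
* **Noiseless uniqueness.** Generic samplers need only $M$ of order $\sqrt N$ [2], or $\sqrt K$ if the solution is constrained to be sparse [3]. A special deterministic sampler makes every support recoverable when $M^2>2K$ [4]. By the lower bound after Theorem 2, so few channels cannot give the stability proved there when $N/K\to\infty$.
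* **Stable recovery.** The best sufficient condition I know for random samplers is $M^2\ge CK\log^2(eN/K)$, with an unspecified constant. It is due to Fengler, Haghighatshoar, Jung and Caire [5]; see also [6, 7].
* **The threshold.** Chen, Sohrabi, Liu and Yu [8] observed a phase transition numerically. Luo, Ma, Xu and Wang [9] computed its location for $K\asymp N\asymp M^2$, assuming a universality conjecture.

### New results

Let the entries of $A$ be independent copies of a fixed symmetric subgaussian variable $\xi$ with $\mathbb E|\xi|^2=1$. Either $\xi$ is real and $\beta=1$, or $\xi$ is complex with $\mathbb E\xi^2=0$ and $\beta=2$. This includes Gaussian, $\pm1$, QPSK and random-phase entries. With $g\sim N(0,1)$, put
$$d=\frac\beta2M(M-1),\qquad \nu=\frac{\sqrt{K+M}}M,$$
$$\Delta(N,K)=\min_{\tau\in\mathbb R}\big[K(1+\tau^2)+(N-K)\,\mathbb E(g-\tau)_+^2\big].$$
The parameters $N$ and $S$ depend deterministically on $M$. "Whp" means with probability tending to one as $M\to\infty$. Fix $\varepsilon\in(0,1)$.

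**Theorem 1 (sharp threshold).** Suppose $\log N\le M^{1/9}$.

(a) If $d\ge(1+\varepsilon)\Delta(N,K)$, then whp $S$ is recoverable. Moreover, for any sequence $\omega_M\to\infty$, whp
$$\|h\|_1\le\omega_M\,\nu\,\|\Phi h\|_F\qquad\text{for all }h\in\mathcal C.$$

(b) If $d\le(1-\varepsilon)\Delta(N,K)$, then whp $S$ is not recoverable.

For complex samplers the critical number of channels is therefore $(1+o(1))\sqrt{\Delta(N,K)}$. We have $K\le\Delta\le N$, and the Gaussian tail estimate gives $\Delta\sim2K\log(N/K)$ when $K/N\to0$. For $K\asymp N$ the threshold is the Donoho–Tanner curve predicted in [9]. Taking $N=K$ covers the non-sparse and known-support cases of [1].

Let $\sigma_K(x)$ be the $\ell_1$ distance from $x$ to the $K$-sparse vectors.

**Theorem 2 (uniform stable recovery).** There is a constant $C$, depending only on the law of $\xi$, with the following property. If $\log N\le M^{1/9}$ and $M^2\ge CK\log(eN/K)$, then whp
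$$\|z-x\|_1\le3\sigma_K(x)+C\nu\|\Phi(z-x)\|_F\qquad\text{for all }x,z\in\mathbb R^N_+.$$

Given data $\Phi x+E$, a nonnegative least-squares solution $z$ has $\|\Phi(z-x)\|_F\le2\|E\|_F$. So both theorems bound its error.

No sampler improves the order in Theorem 2. Indeed, taking $z=h_+$ and $x=h_-$ gives $\|h\|_1\le3\sigma_K(h)$ on $\ker\Phi$. For $K\ge2$ this forces $M^2\ge\operatorname{rank}\Phi\ge cK\log(eN/K)$ [10, Ch. 11].

For Gaussian samplers we also settle the remaining range of $N$. For $K>M$, let
$$\mathcal I=\frac\beta2\Big[M+(K-M)\log\Big(1-\frac MK\Big)\Big].$$

**Theorem 3 (very large $N$).** Let $\xi$ be Gaussian, $\log N\ge M^{1/9}$ and $K\ge(1+\varepsilon)M$. Whp, $S$ is recoverable if $\log N\le(1-\varepsilon)\mathcal I$, and is not recoverable if $\log N\ge(1+\varepsilon)\mathcal I$.

Here $\mathcal I\le(1-c_\varepsilon)\beta M/2$. So for Gaussian samplers the condition $M>K$ of [1] becomes asymptotically necessary for recoverability once $N\ge e^{\beta M/2}$.

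**Scope.** The model covers a complex Gaussian sampler in the digital setting of [1]. It also covers a modulated wideband converter whose complex mixing waveforms have independent Fourier coefficients. I make no claim about multicoset sampling, real mixing waveforms, or the subsampled Hadamard matrices also tested in [9].

**Credit for methods.** Lemma 7 follows the free-energy comparison of Montanari–Saeed [11] and Bandeira–Maillard [12]. Recent work on ellipsoid fitting uses the separation of low-rank from diffuse matrices [13] and nuclear-norm lower bounds [14]. The paper [14] also proves an interpolation theorem closely related to the real case $K=N$.

## 2. Preliminaries

Constants $c,C>0$ may depend on the law of $\xi$. From Section 5 on they may also depend on other fixed parameters. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the operator and nuclear norms, and $w(T)=\mathbb E\sup_{h\in T}\langle g,h\rangle$ for Gaussian width. The vector $a=(\xi_1,\dots,\xi_M)^\top$ is an independent copy of a column.

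We use the following standard facts; see [15] for F1–F3 and [16] for F4.

**F1 (Hanson–Wright and covariance estimates).** For Hermitian $Y$, in any dimension, $U=a^*Ya-\operatorname{tr}Y$ satisfies
$$\|U\|_{L^p}\le Cp\|Y\|_F,\qquad \log\mathbb Ee^{tU}\le Ct^2\|Y\|_F^2\quad(|t|\le c/\|Y\|).$$
The usual decoupling proof does not need independent real and imaginary parts. In particular, a projection $P$ of rank $k$ has $\mathbb P(\|Pa\|_2^2\le k/2)\le e^{-ck}$. Also, for $K\ge M$, whp $\|\sum_{i\in S}(a_ia_i^*-I)\|\le C\sqrt{KM}$.

**F2 (Sudakov and Talagrand).** A bounded set $T$ contains an $\eta$-net of size at most $\exp(Cw(T)^2/\eta^2)$. Suppose $0\in T\subset\eta B_2$, and $y$ has independent centered coordinates of subgaussian norm at most $L$. Then $\sup_T\langle y,h\rangle\le CL(w(T)+u\eta)$ with probability at least $1-2e^{-u^2}$.

**F3 (Gordon's inequality with Gaussian concentration).** Let $G$ be a standard Gaussian matrix, $U$ a compact set of unit vectors, and $V\subset RB_2$ compact. With probability at least $1-e^{-s^2/2}$,
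$$\min_{u\in U}\max_{v\in V}\langle u,Gv\rangle\ge w(V)-R\big(w(U\cup\{0\})+1+s\big).$$

**F4 (the $\epsilon$-net theorem).** If $n/M^2\to\infty$, then whp every Hermitian form $q$ that is nonnegative on $n$ given independent columns satisfies
$$\mathbb P_a(q(a)<0)\le C(M^2/n)\log(n/M^2).$$
This holds because the sets $\{q<0\}$ have VC dimension at most $M^2$.

### Quadratic forms and certificates

Let $H_0$ be the real Hilbert space of Hermitian matrices with zero diagonal (real symmetric ones if $\beta=1$). Its dimension is $d$. Write $Y^\circ$ for the off-diagonal part of $Y$. Let $H$ be the space of traceless Hermitian matrices, except that $H=H_0$ if $|\xi|=1$ almost surely. Put
$$\kappa=\sqrt{\beta/2},\qquad X=X(a)=\kappa\big(aa^*-\|a\|_2^2I/M\big)\in H,\qquad X_i=X(a_i).$$
Then $X$ is centered and $X^\circ$ is isotropic in $H_0$. Also $\|X\|_F^2=d(\|a\|_2^2/M)^2$ and $\|\sum h_iX_i\|_F\le\|\Phi h\|_F$.

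On the support of $a$, every Hermitian form can be written as
$$q(a)=\langle X(a),Y\rangle+\mu\|a\|_2^2/M,\qquad Y\in H,\quad \mu=\mathbb Eq.$$
Call $q$ *normalized* if $\|Y\|_F^2+\mu^2=1$. A variance computation and F1 then give
$$\|q\|_{L^2}\ge c,\qquad\|q\|_{L^p}\le Cp.\tag{1}$$

A *certificate* is a normalized $q$ with $q(a_i)=0$ for $i\in S$ and $q(a_i)\ge0$ for $i\notin S$.

*If $S$ is recoverable and $N>\dim H+1$, then a certificate exists.* Indeed, $S\ne[N]$ by dimension. Recoverability makes the span of $\{a_ia_i^*\}_{i\in S}$ disjoint from the convex hull of $\{a_ia_i^*\}_{i\notin S}$, and a separating functional gives $q$.

### Restricted isometry

Until Section 7, assume $\log N\le M^{1/9}$. By F1, whp
$$\max_i\big|\|a_i\|_2^2/M-1\big|\le M^{-1/3}.\tag{2}$$
The $X_i$ are independent and have uniformly subexponential marginals. The theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann [17], as stated in [6, Theorem 1], therefore gives the following. If $k\to\infty$ and $k\le\min(N,d)$, then whp all $k$-sparse unit vectors $h$ satisfy
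$$\Big|\frac1d\Big\|\sum h_iX_i\Big\|_F^2-1\Big|\le CM^{-1/3}+C\sqrt{\frac kd}\,\log\frac{eN\sqrt d}{k^{3/2}}.\tag{3}$$

Put $\mathcal L=\log(e+N/M^2)$. Adding columns if $N<M^2$, we can make the right side at most $1/2$ with $k=\lfloor cM^2/\mathcal L^2\rfloor$. Split any $h$ into blocks of $k$ entries in order of decreasing modulus. The $\ell_2$ norms of the blocks after the first sum to at most $\|h\|_1/\sqrt k$. Hence whp, for all $h$,
$$\|h\|_2\le C\big(\|\Phi h\|_F+\mathcal L\|h\|_1\big)/M,\tag{4}$$
$$\Big\|\sum h_iX_i\Big\|_F\le CM\|h\|_2\qquad\text{if }N=O(M^2).\tag{5}$$

Let $r=C_0M$, where the integer $C_0$ is chosen in the next proof. Let $h^\#$ be the restriction of $h$ to its $r$ largest entries in modulus. Define
$$\operatorname{tail}(h)=\|h-h^\#\|_2,\qquad \operatorname{err}(h)=M^{-1/2}\|\Phi h\|_F+M^{-1/3}\|h\|_1.$$
The function $\operatorname{tail}$ is 1-Lipschitz. Taking the trace of $\Phi h$, and using (2), (4) and $\|h^\#\|_1\le\sqrt r\|h\|_2$, we get
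$$\Big|\sum h_i\Big|+\|h^\#\|_1\le C\operatorname{err}(h).\tag{6}$$

## 3. A width inequality and the proof of Theorem 2

**Proposition 4.** For each fixed bounded $T\subset\mathbb R^N$, with probability at least $1-Ce^{-cM}$,
$$M\operatorname{tail}(h)\le C\big(\|\Phi h\|_F+w(T)\big)\qquad\text{for all }h\in T.$$

*Proof.* Let $m=4\lfloor M/8\rfloor$. Take disjoint blocks $B,B'$ of $m$ rows of $A$, with columns $b_i,b_i'$. The matrix $\Psi h=B\operatorname{diag}(h)B'^*$ is a block of $\Phi h$, so $\|\Psi h\|_*\le\sqrt m\|\Phi h\|_F$.

*Step 1: a property of $B$.* With probability at least $1-Ce^{-cM}$, we have $\|b_i\|_2^2\le2m$ for all $i$, and every projection $P$ of rank $m/2$ has $\|Pb_i\|_2^2\ge m/8$ for all but at most $r$ indices.

To see the second claim, take a $1/16$-net of these projections in operator norm, of size at most $33^{m^2}$. An exceptional index for $P$ has $\|P'b_i\|_2^2<m/4$ at the nearest net point $P'$. By F1, a fixed $P'$ has $r$ such indices with probability at most $(Ne^{-cm})^r$. A large $C_0$ makes the union bound work.

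Condition on such a $B$. Given $h$, put $V=B\operatorname{diag}(h)$ and let $P$ project onto the bottom $m/2$ eigenvectors of $VV^*$. The singular value $s_{m/2}(V)$ satisfies
$$\tfrac m2\,s_{m/2}(V)^2\ge\sum_ih_i^2\|Pb_i\|_2^2\ge\tfrac m8\operatorname{tail}(h)^2.$$

*Step 2: a fixed $h$.* The columns of $\Psi h$ are $z_k=Vy_k$, where the $y_k$ are the conjugated rows of $B'$. Let $Q_k$ project onto the orthogonal complement of $z_1,\dots,z_{k-1}$.

For $k\le m/4$, the matrix $Q_kV$ has at least $m/4$ singular values of size at least $\operatorname{tail}(h)/2$. By F1, conditionally on $y_1,\dots,y_{k-1}$, we have $\|Q_kz_k\|_2\ge c\sqrt m\operatorname{tail}(h)$ except with probability $e^{-cm}$. At least half of these $m/4$ inequalities fail with probability at most $2^me^{-cm^2/8}$.

The vectors $Q_kz_k$ are orthogonal. Testing $\Psi h$ against their normalizations gives
$$\|\Psi h\|_*\ge\sum_k\|Q_kz_k\|_2\ge cm^{3/2}\operatorname{tail}(h)\tag{7}$$
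except with probability $e^{-c_1m^2}$.

*Step 3: all $h\in T$.* By F2, $T$ has an $\eta$-net of size at most $e^{c_1m^2/2}$ with $\eta=Cw(T)/m$. So (7) holds on the whole net, except with probability $e^{-c_1m^2/2}$.

Let $T'=(T-T)\cap\eta B_2$. For a fixed matrix $Y$ with $\|Y\|\le1$,
$$\operatorname{Re}\operatorname{tr}(Y^*\Psi u)=\sum_i u_i\operatorname{Re}(b_i'^*Y^*b_i).$$
The coefficients of the $u_i$ are independent and centered, with subgaussian norm at most $C\sqrt m$. Apply F2 with deviation parameter $Cm$, and take a union bound over a $1/2$-net of the operator-norm ball, of size at most $5^{2m^2}$. Except with probability $e^{-m^2}$, this gives $\sup_{u\in T'}\|\Psi u\|_*\le C\sqrt m\,w(T)$.

Approximating $h\in T$ by a net point yields
$$cm^{3/2}(\operatorname{tail}(h)-\eta)\le\sqrt m\|\Phi h\|_F+C\sqrt m\,w(T).\qquad∎$$

**Corollary 5.** There is $c_0>0$ with the following property. If $J\subset[N]$ is fixed, $s\ge1$, and $|J|+s\log(e+N/s)\le c_0M^2$, then whp, for all $h$,
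$$\operatorname{tail}(h)\le C\Big(\frac{\|\Phi h\|_F}M+\frac{\|h_{J^c}\|_1}{\sqrt s}+\frac{\|h\|_1}{M^{5/4}}\Big).$$

*Proof.* Take $T=\{u:\|u\|_2\le1,\ \|u_{J^c}\|_1\le\sqrt s\}+M^{11/12}B_1$. The standard width bounds give
$$w(T)\le\sqrt{|J|}+C\sqrt{s\log(e+N/s)}+o(M).$$
We have $h\in\lambda T$ for $\lambda=\operatorname{tail}(h)+\|h_{J^c}\|_1/\sqrt s+M^{-11/12}\|h^\#\|_1$. For small $c_0$, Proposition 4 gives $\operatorname{tail}(h)\le C\|\Phi h\|_F/M+\lambda/2$. Rearrange and use (6). ∎

*Proof of Theorem 2.* Apply Corollary 5 with $J=\emptyset$ and $s=C_1K$, for a large constant $C_1$. Together with (6), it shows that for all $h$ and all $|I|\le K$,
$$\|h_I\|_1\le\|h^\#\|_1+\sqrt K\operatorname{tail}(h)\le\tfrac18\|h\|_1+C\nu\|\Phi h\|_F.$$
Let $h=z-x$, and let $I$ index the $K$ largest entries of $x$. Since $h_-\le x$, another use of (6) gives
$$\|h\|_1=\sum h_i+2\|h_-\|_1\le C\operatorname{err}(h)+2\|h_I\|_1+2\sigma_K(x).$$
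For large $M$ the right side is at most $\frac13\|h\|_1+2\sigma_K(x)+C\nu\|\Phi h\|_F$. ∎

## 4. Exponential tilting and a reduction

The next lemma supplies both a central limit theorem and moderate deviation estimates. Its proof is a form of Stein's method.

**Lemma 6.** Let $W\in H_0$ with $\|W\|_F\le2$ and $\|W\|\le\eta$. Put $Z=\langle X,W\rangle$ and $\psi(t)=\log\mathbb Ee^{tZ}$. Let $Y$ be Hermitian and $U=\kappa(a^*Ya-\operatorname{tr}Y)$. If $\zeta\in\mathbb C$ and $t=\operatorname{Re}\zeta\in[0,c/\eta]$, then
$$\big|\mathbb E\big[(U-\zeta\langle Y,W\rangle)e^{\zeta Z}\big]\big|\le C(1+|\zeta|)^8\,\eta\,\|Y\|_F\,e^{\psi(t)}.$$

*Proof.* Let $\mathbb E_k$ integrate over $\xi_k$, and put
$$z_k=2\kappa\operatorname{Re}\big(\bar\xi_k(Wa)_k\big),\qquad u_k=\kappa Y_{kk}(|\xi_k|^2-1)+\kappa\operatorname{Re}\big(\bar\xi_k(Y^\circ a)_k\big).$$
Then $U=\sum u_k$, $\mathbb E_ku_k=0$, and $Z_k:=Z-z_k=\mathbb E_kZ$. The assumptions on $\xi$ give
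$$\gamma_k:=\mathbb E_k[u_kz_k]=\operatorname{Re}\big(\overline{(Y^\circ a)_k}\,(Wa)_k\big).$$
Thus $\sum\gamma_k=\operatorname{Re}\,a^*Y^\circ Wa$, and F1 gives
$$\Big\|\sum\gamma_k-\langle Y,W\rangle\Big\|_{L^p}\le Cp\,\eta\|Y\|_F.\tag{8}$$

Write $e^{\zeta Z}=e^{\zeta Z_k}e^{\zeta z_k}$ and note that $\mathbb E_k[u_k(1+\zeta z_k)-\zeta\gamma_k]=0$. Taylor's theorem then gives
$$\big|\mathbb E[(u_k-\zeta\gamma_k)e^{\zeta Z}]\big|\le|\zeta|^2\,\mathbb E\big[(|u_k|z_k^2+|\gamma_kz_k|)(e^{tZ}+e^{tZ_k})\big].\tag{9}$$
The first factor in the last expectation has $L^p$ norm at most $Cp^3\|Y_k\|_2\|W_k\|_2^2$, where $Y_k,W_k$ are the $k$th rows. These bounds sum to at most $Cp^3\eta\|Y\|_F$.

Take $p=2+t^2$, with conjugate exponent $p'$. By F1 and convexity, $0\le\psi'(s)\le\psi(2s)/s\le Cs$ for $0<s\le2t$. Hence $\psi(p't)\le\psi(t)+C$. By Jensen's inequality,
$$\|e^{tZ_k}\|_{L^{p'}}\le\|e^{tZ}\|_{L^{p'}}\le Ce^{\psi(t)}.$$
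Hölder's inequality, applied with (8) and (9), finishes the proof. ∎

**Reduction for Theorem 1.** By passing to subsequences, we may assume $K/N\to\rho\in[0,1]$. In (a), Theorem 2 lets us assume $M^2\le CK\log(eN/K)$. In (b), adding rows only shrinks $\ker\Phi$, so we may assume $d\sim(1-\varepsilon)\Delta$. Then $N>\dim H+1$, and it suffices to show that whp no certificate exists.

In both cases $d\asymp K\log(eN/K)$, and in particular $K/M\to\infty$.

## 5. Proof of Theorem 1 when $\rho=0$

Put
$$\tau=\sqrt{d/K},\qquad W=\frac1{\sqrt{Kd}}\sum_{i\in S}X_i^\circ,\qquad v_i=\tau-\langle X_i,W\rangle.$$
Then $\tau\to\infty$ and $\tau^2\le CM^{1/9}$.

Since $\operatorname{Var}\|X^\circ\|_F^2\le CM^3$, isotropy gives $\mathbb Ev_i^2\le(CM^3+Kd)/(Kd)\le C$ for $i\in S$. Consequently
$$\|W\|_F^2=1-\frac1{K\tau}\sum_{i\in S}v_i=1+o_P(1).$$
By F1, $\|W\|\le CM^{-1/2}$ whp. Also $\tau^8M^{-1/2}\to0$. So, conditionally on $W$, the error factor $(1+|\zeta|)^8\eta$ in Lemma 6 is $o(1)$ for real $\zeta\in[0,4\tau]$. Taking $Y=W$ and integrating gives
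$$\psi(t)=(1+o(1))\,t^2/2\qquad(1\le t\le4\tau).\tag{10}$$

**Proof of (a).** Choose a small constant $\theta>0$ and put $u=(1-\theta)\tau$. Since $\tau^2\ge(2+\varepsilon)\log(N/K)$ for large $M$, (10) gives
$$\mathbb E_a(Z-u)_+^2\le\mathbb E_ae^{u(Z-u)}\le K/N.$$
Define $y_i=v_i$ on $S$ and $y_i=\min(v_i-\theta\tau,0)$ off $S$. Then $\|y\|_2=O_P(\sqrt K)$.

Also $\|y\|_\infty\le C\log N$ whp, by F1 and a union bound. For $i\in S$, first remove the $i$th summand from $W$; it contributes at most $2\tau$ to $\langle X_i,W\rangle$.

The vector $v-y$ vanishes on $S$ and is at least $\theta\tau$ off $S$. So every $h\in\mathcal C$ satisfies
$$\theta\tau\|h_{S^c}\|_1\le\langle v-y,h\rangle\le\tau\Big|\sum h_i\Big|+2\|\Phi h\|_F+\|y\|_\infty\|h^\#\|_1+\|y\|_2\operatorname{tail}(h).$$
By (6) and $1/\tau\le C\nu$, uniformly in $h\in\mathcal C$,
$$\|h_{S^c}\|_1\le C\nu\|\Phi h\|_F+o(1)\|h\|_1+o_P(1)\sqrt K\operatorname{tail}(h).$$
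Corollary 5 applies with $J=S$ and $s=cK$, for a small constant $c$. It gives
$$\sqrt K\operatorname{tail}(h)\le C\nu\|\Phi h\|_F+C\|h_{S^c}\|_1+o(1)\|h\|_1.$$
Combining these, both $\|h_{S^c}\|_1$ and $\sqrt K\operatorname{tail}(h)$ are at most $C\nu\|\Phi h\|_F+o_P(1)\|h\|_1$. By (6), so is $\|h^\#\|_1$. The sum of these three quantities is at least $\|h\|_1$, which proves (a).

**Proof of (b).** All estimates below hold whp simultaneously for every certificate $q$, with parameters $(Y,\mu)$. By F4,
$$p_0:=\mathbb P_a(q<0)\le(K/N)^{1-o(1)}.$$
By (1), $\mathbb E|q|\ge c$ and $\mathbb Eq_-\le C\sqrt{p_0}$. Hence $\mu=\mathbb E|q|-2\mathbb Eq_-\ge c/2$.

The diagonal of $K^{-1}\sum_Sa_ia_i^*-I$ has Frobenius norm $O_P(\sqrt{M/K})$. Averaging the equations $q(a_i)=0$ over $S$ therefore gives
$$\mu+\tau\langle Y,W\rangle=o(1).$$
Take a small constant $\theta>0$, let $t=(1+\theta)\tau$, and let $f=e^{tZ-\psi(t)}$. Lemma 6 gives
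$$\mathbb E_a[fq]=\mu+t\langle Y,W\rangle+o(1)=-\theta\mu+o(1).$$
So $\mathbb E_a[fq_-]$ is bounded away from zero.

On the other hand, $\frac1{1+\theta}+\theta(1-\theta)<1$. Hölder's inequality with three factors, (1) and (10) give
$$\mathbb E_a[fq_-]\le C\|f\|_{L^{1+\theta}}\,p_0^{\theta(1-\theta)}\le C\,(N/K)^{\theta[(1+\theta)^2(1-\varepsilon)-(1-\theta)]+o(1)}.$$
For small $\theta$ this tends to zero. Hence whp no certificate exists. ∎

## 6. Proof of Theorem 1 when $\rho>0$

Now $K\asymp N\asymp M^2$ and $\Delta/N\to\delta(\rho)$, where
$$\delta(\rho)=\min_\tau\big[\rho(1+\tau^2)+(1-\rho)\mathbb E(g-\tau)_+^2\big].$$
This function is continuous on $(0,1]$. We may assume that $d/N$ converges.

Both directions follow one plan. We hold back a few rows or columns of $A$. Comparison with a Gaussian model shows that the remaining obstructions form a set of small Gaussian width. The held-back randomness then eliminates that set.

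### 6.1 Comparison with a Gaussian model

Let
$$\mathcal V=\{Y\in H_0:\|Y\|_F\le1,\ \|Y\|\le M^{-1/7}\},\qquad\mathcal D=\mathcal V\times[-1,1].$$
Let $G_i$ be independent standard Gaussian vectors in $H_0$. Whp $G_1/\|G_1\|_F\in\mathcal V$, so $w(\mathcal V)\sim\sqrt d$.

**Lemma 7.** Fix $B$ and let $n\asymp d$. Let $\ell_i$ be convex with $0\le\ell_i(u)\le B(1+u^2)$, and let $\varphi:\mathcal D\to[-B,B]$ be convex and continuous. Put
$$F(X)=\min_{(Y,\mu)\in\mathcal D}\Big[\frac1n\sum_{i=1}^n\ell_i(\langle X_i,Y\rangle+\mu)+\varphi(Y,\mu)\Big].$$
Then $\mathbb EF(X)-\mathbb EF(G)\to0$, uniformly in the $\ell_i$ and $\varphi$.

*Proof.* Adding $B$, we may assume that the objective $f$ is nonnegative. Let $\pi$ be the uniform probability measure on $\mathcal D$. For $b>1$ put
$$F_b=-\frac1{bn}\log\int e^{-bnf}\,d\pi.$$
Restrict the integral to the copy of $\mathcal D$ shrunk by the factor $1/b$ about a minimizer. Convexity and Jensen's inequality give
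$$F\le F_b\le F+\frac1b\int f\,d\pi+\frac{(d+1)\log b}{bn}.$$
In both models $\mathbb E\int f\,d\pi\le C$. So it suffices to compare $\mathbb EF_b$ for each fixed $b$.

Replace the $X_i$ by the $G_i$ one at a time. Each replacement changes $\mathbb EF_b$ by $(bn)^{-1}\mathbb E[\log\Theta(X_i)-\log\Theta(G_i)]$, where
$$\Theta(X)=\int e^{-b\ell_i(\langle X,Y\rangle+\mu)}\,d\pi'(Y,\mu).$$
Here $\pi'$ is a probability measure on $\mathcal D$ independent of $X_i$ and $G_i$. We show that this expected difference of logarithms tends to zero, uniformly in $\pi'$ and $\ell_i$.

Apply Lemma 6 with $Y=W$ and imaginary $\zeta$. When $\|W\|\to0$, the characteristic function $\phi$ of $\langle X,W\rangle$ satisfies $\phi'(s)=-s\|W\|_F^2\phi(s)+o(1)$ locally uniformly. Applying this to linear combinations, for fixed $k$ and any $Y_1,\dots,Y_k\in\mathcal V$ the vector $(\langle X,Y_j\rangle)_j$ is asymptotically Gaussian, with the same covariance as $(\langle G,Y_j\rangle)_j$.

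Write $\Theta^k$ as a $k$-fold integral. It follows that $\mathbb E\Theta(X)^k-\mathbb E\Theta(G)^k\to0$. This is uniform, because along a subsequence the Gram matrices, the shifts $\mu_j$ and the losses all converge, the last locally uniformly.

Since $0<\Theta\le1$, polynomial approximation gives the same conclusion for $\log\max(\Theta,e^{-L})$, for each fixed $L$. Finally, $0\le-\log\Theta\le b\int\ell_i\,d\pi'$ is uniformly bounded in $L^2$, so we may let $L\to\infty$. ∎

### 6.2 Proof of (a)

Hold back a small fixed fraction of the rows, so that the other rows still satisfy $\lim d/N>\delta(\rho)$. Let $\Phi'$ be the covariance map of those other rows. In this subsection $d,X_i,G_i,\mathcal V,\mathcal D$ refer to them.

Suppose a unit vector $h\in\mathcal C$ violates (a). Since $\nu\asymp1$, we have $\|\Phi h\|_F\le CM/\omega_M$. By (6), whp every such $h$ lies in
$$T=\Big\{h\in\mathcal C\cap B_2:\ \|\Phi'h\|_F\le CM/\omega_M,\ \Big|\sum h_i\Big|\le M^{3/4}\Big\}.$$
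We claim that $\mathbb Ew(T)=o(M)$.

Let $\tau_*$ attain $\delta(\rho)$, and let $U$ be the set of unit vectors in $\mathcal C$ with $|\sum h_i|\le\theta\sqrt N$. Writing $\Pi_{\mathcal C}$ for the metric projection onto $\mathcal C$, we have
$$w(U\cup\{0\})\le\mathbb E\|\Pi_{\mathcal C}(g-\tau_*\mathbf 1)\|_2+|\tau_*|\theta\sqrt N\le\big(\sqrt{\delta(\rho)}+|\tau_*|\theta+o(1)\big)\sqrt N.$$
Fix a small $\theta$. Use F3 for $h\in U$, and take $Y=0$, $\mu=\pm1$ for the other unit vectors. Whp,
$$\max_{(Y,\mu)\in\mathcal D}\sum_ih_i(\langle G_i,Y\rangle+\mu)\ge c\sqrt N\|h\|_2\qquad(h\in\mathcal C).\tag{11}$$

Fix $L$ and a vector $y$ with $\|y\|_\infty\le L$, and put $R=L/c$. Consider
$$F_y(X)=\frac1N\min_{\mathcal D}\Big\|\Pi_{\mathcal C}\big(y-R(\langle X_i,Y\rangle+\mu)_{i\le N}\big)\Big\|_2^2\in[0,L^2].$$
Recall that $\|\Pi_{\mathcal C}u\|_2=\max_{h\in\mathcal C\cap B_2}\langle h,u\rangle$. The minimax theorem then shows that $F_y(G)=0$ on the event (11).

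The losses here are $(y_i-Ru)^2$ on $S$ and $(y_i-Ru)_+^2$ off $S$. So Lemma 7 gives $\mathbb EF_y(X)\to0$, uniformly in $y$. Pairing a minimizer with $h\in T$ gives
$$\sup_{h\in T}\langle y,h\rangle\le\sqrt{NF_y(X)}+o(M).$$
Now take $y_i=g_i1_{\{|g_i|\le L\}}$ for an independent Gaussian vector $g$. Since $\mathbb E\|g-y\|_2/\sqrt N\to0$ uniformly as $L\to\infty$, the claim follows.

The set $T$ is independent of the held-back rows, so we may apply Proposition 4 to those rows. Their value of $r$ is smaller, which only strengthens the conclusion. Every violating unit vector therefore has $\operatorname{tail}(h)=o_P(1)$, uniformly in $h$. Hence
$$\|h\|_1\le\sqrt r+\sqrt N\operatorname{tail}(h)=o_P(M).$$
Since $\mathcal L=O(1)$, (4) gives $\|h\|_2=o_P(1)$. So whp no violating unit vector exists. ∎

### 6.3 Proof of (b)

Hold back a set $J\subset S$ of $\lfloor\theta N\rfloor$ columns, and let $n=N-|J|$. Choose $\theta>0$ so small that $\rho'=\lim|S\setminus J|/n$ is positive and $\lim d/n<\delta':=\delta(\rho')$.

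In Steps 1–3 all indices lie outside $J$, and $\mathcal C$ denotes the corresponding cone in $\mathbb R^n$. Put $\ell_i(u)=|u|$ for $i\in S$, and $\ell_i(u)=u_-$ otherwise.

*Step 1: the Gaussian model.* We show that, for some constant $L$, whp
$$\frac Ln\sum\ell_i(\langle G_i,Y\rangle+\mu)\ge2\|Y\|_F\qquad(Y\in H_0,\ \mu\in\mathbb R).\tag{12}$$

Let $\tau_*$ attain $\delta'$, and put $h^0=\Pi_{\mathcal C}(g-\tau_*\mathbf 1)$. Stationarity of $\tau_*$ and the law of large numbers give $\sum h_i^0=o_P(n)$. Hence both $\|h^0\|_2^2$ and $\langle g,h^0\rangle=\|h^0\|_2^2+\tau_*\sum h_i^0$ equal $(\delta'+o_P(1))n$.

Truncate the entries of $h^0$ at a large constant, then add a constant on $S\setminus J$ to make the sum zero. Whp this moves $h^0$ by an arbitrarily small multiple of $\sqrt n$. So for each $\gamma>0$ there is $L'$ such that
$$V=\Big\{h\in\mathcal C:\ \sum h_i=0,\ \|h\|_\infty\le L',\ \|h\|_2^2\le(\delta'+\gamma)n\Big\}$$
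has $w(V)\ge(\delta'-\gamma)n$.

Take $\gamma$ small and apply F3 with $U$ the unit sphere of $H_0$. Whp, for every unit $Y$, some $h\in V$ satisfies
$$-\sum h_i\langle G_i,Y\rangle\ge(\delta'-\gamma)n-\sqrt{(\delta'+\gamma)nd}-o(n)\ge cn.$$
The left side is at most $L'\sum\ell_i(\langle G_i,Y\rangle+\mu)$ for every $\mu$. This proves (12).

*Step 2: the minimizer is diffuse.* Let $\Gamma$ be an independent standard Gaussian vector in $H$, and fix $\lambda\in(0,1)$. On $\mathcal B=\{Y\in H:\|Y\|_F\le1\}\times[-1,1]$, define
$$f(Y,\mu)=\frac Ln\sum\ell_i(\langle X_i,Y\rangle+\mu)+\lambda(\|Y\|_F^2+\mu^2)-\frac{\langle\Gamma,Y\rangle}{\sqrt d}.$$
Let $(\hat Y,\hat\mu)$ be its unique minimizer. We show that whp
$$\|\hat Y\|+\|\hat Y-\hat Y^\circ\|_F\le CM^{-1/6}.\tag{13}$$

The law of $\hat Y$ is invariant under conjugation by signed permutation matrices. Since $\hat Y$ is traceless, $\mathbb E\hat Y=0$.

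Fix a Hermitian $Q$ with $\|Q\|_F\le1$, and let $m(s)=\min_{\mathcal B}(f-s\langle Q,Y\rangle)$. Strong convexity gives
$$s\langle Q,\hat Y\rangle\le m(0)-m(s)\le s\langle Q,\hat Y\rangle+\frac{s^2}{4\lambda}.$$
In particular $\mathbb E[m(0)-m(s)]\le s^2/(4\lambda)$.

Deleting the $i$th loss lowers $m(s)$ by an amount between $0$ and $\frac Ln(1+|\langle X_i,Y^{(i)}\rangle|)$. Here the new minimizer $Y^{(i)}$ is independent of $a_i$. By F1, given $\Gamma$, the Doob martingale differences of $m(s)$ therefore have conditional subexponential norm at most $C/n$. Also $m(s)$ is $d^{-1/2}$-Lipschitz in $\Gamma$. The martingale Bernstein inequality and Gaussian concentration give
$$\mathbb P\big(|m(s)-\mathbb Em(s)|>u\big)\le4e^{-cnu^2}\qquad(0<u\le1).$$

Take $s=M^{-1/6}$ and $u=s^2$. Then $\langle Q,\hat Y\rangle\le CM^{-1/6}$ except with probability $8e^{-cM^{4/3}}$. Apply this to $Q=\pm vv^*$, for $v$ in a $1/4$-net of the unit sphere, and to a $1/2$-net of the real diagonal matrices of unit Frobenius norm. There are only $e^{CM}$ such $Q$, so (13) follows.

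*Step 3: the partial certificates have small width.* Whp $\|\Gamma\|_F\le2\sqrt d$. By (12), the Gaussian version of $\min_{\mathcal D}f$ is then zero whp. For such $\Gamma$, both versions of this minimum lie in $[-2,0]$. Lemma 7, applied conditionally on $\Gamma$, gives $\min_{\mathcal D}f=o_P(1)$.

By (13), whp $(\hat Y^\circ,\hat\mu)\in\mathcal D$. By (5), whp $f$ is $C$-Lipschitz on $\mathcal B$. Hence also $\min_{\mathcal B}f=o_P(1)$.

Let $\mathcal K$ be the set of normalized $(Y,\mu)$ that satisfy the certificate conditions at all indices outside $J$, with $w(\mathcal K)=0$ if it is empty. By (2), each loss is at most $M^{-1/3}$ on $\mathcal K$. Therefore
$$\sup_{\mathcal K}\langle\Gamma,Y\rangle/\sqrt d\le\lambda+o_P(1).$$
The left side is at most $\|\Gamma\|_F/\sqrt d$, which is uniformly integrable. Since $\lambda$ was arbitrary, $w(\mathcal K)=o_P(M)$.

*Step 4: the held-back columns.* By F2, whp $\mathcal K$ has an $o(1)$-net of size $e^{o(N)}$. This net is independent of the columns in $J$.

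By (1) and the Paley–Zygmund inequality, each normalized $q$ has $\mathbb P(|q(a)|\ge c)\ge c$. So $\sum_{i\in J}q(a_i)^2\ge c'N$ except with probability $e^{-c'N}$. Whp this holds at every net point.

By (2) and (5), the linear map $(Y,\mu)\mapsto(q(a_i))_{i\in J}$ has norm at most $C\sqrt N$. Hence no element of $\mathcal K$ vanishes on all of $J$, and whp no certificate exists. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Expanding the logarithm shows that $M^2/(4K)\le\mathcal I\le M^2/K$. In the positive case this forces $K\le M^{17/9}$. In the negative case we may shrink $S$ to size $\lceil2M^{17/9}\rceil$ if it is larger: this preserves the hypothesis, and subsets of recoverable sets are recoverable. So assume $K\le3M^{17/9}$, which gives $\mathcal I\ge cM^{1/9}$.

Let $\Sigma=K^{-1}\sum_{i\in S}a_ia_i^*$. Whp its spectrum lies in $[c,C]$. Second moments give $\operatorname{tr}\Sigma=M+O_P(1)$ and $\|\Sigma-I\|_F^2=O_P(\mathcal I)$. By Bartlett's decomposition, $\det\Sigma$ is distributed as a product of independent variables $\chi^2_{\beta(K-j)}/(\beta K)$, for $0\le j<M$. Hence
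$$-\tfrac\beta2\log\det\Sigma=\mathcal I+O_P(1).\tag{14}$$

**Non-recovery.** Let $P_0$ and $P_1$ be the centered Gaussian laws with covariances $I$ and $\Sigma$. A certificate $q$ is a nonzero form with mean zero under $P_1$. Equivalence of moments for Gaussian quadratic forms gives $P_1(q<0)\ge c$.

Under $P_1$, the variable $\log(dP_1/dP_0)$ has mean $\mathcal I+O_P(1)$ and variance $O_P(\mathcal I)$. By Chebyshev's inequality, whp every certificate satisfies
$$P_0(q<0)\ge\tfrac c2\,e^{-(1+\varepsilon/2)\mathcal I}.$$
But F4 gives $P_0(q<0)\le N^{-1+o(1)}$. These bounds are incompatible when $\log N\ge(1+\varepsilon)\mathcal I$.

**Recovery.** For $i\in S$, put $y_i=a_i^*(\Sigma^{-1}-I)a_i$. The Sherman–Morrison formula and the standard inverse-Wishart identity give
$$a_i^*\Sigma^{-1}a_i=\frac{K\|a_i\|_2^2}{\|a_i\|_2^2+\chi_i},$$
where $\beta\chi_i\sim\chi^2_{\beta(K-M)}$ is independent of $a_i$. The denominator has law $\chi^2_{\beta K}/\beta$. So whp $\|y\|_\infty\le CM\sqrt{(\log M)/K}$.

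Apply (3) to the $K$ columns in $S$ alone. Whp their Gram matrix $\mathcal G=(\langle X_i,X_j\rangle)_{i,j\in S}$ satisfies $\|\mathcal G/d-I\|\le M^{-1/20}$. Put
$$R=\kappa\sum_{i\in S}(\mathcal G^{-1}y)_iX_i.$$
Then $a_i^*Ra_i=y_i$ for $i\in S$, and $\|R\|_F\le C\|y\|_2/M\le C\sqrt{\log M}$. Replacing $\mathcal G^{-1}$ by $I/d$ changes $R$ by $o(1)$ in Frobenius norm. Therefore
$$\|R\|\le C\|y\|_\infty\|K\Sigma\|/d+o(1)=o(1).$$

The form $q(a)=a^*(\Sigma^{-1}-I-R)a$ vanishes at $a_i$ for every $i\in S$. Also $\operatorname{tr}(\Sigma R)=K^{-1}\sum y_i=M-\operatorname{tr}\Sigma$. By (14), whp
$$\begin{aligned}
P_0(q\le0)&\le\mathbb E_ae^{-\beta q/2}=\det(\Sigma^{-1}-R)^{-\beta/2}\\
&\le(\det\Sigma)^{\beta/2}\exp\big(|\operatorname{tr}(\Sigma R)|+C\|R\|_F^2\big)\le e^{-\mathcal I+C\log M}.
\end{aligned}$$
If $\log N\le(1-\varepsilon)\mathcal I$, a union bound shows that whp $q(a_i)>0$ for all $i\notin S$.

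Any $h\in\ker\Phi\cap\mathcal C$ satisfies $\sum h_iq(a_i)=0$, so $h_{S^c}=0$. Since $\mathcal G$ is invertible, $h=0$. ∎

## References

1. D. Cohen, Y. C. Eldar, *Sub-Nyquist sampling for power spectrum sensing in cognitive radios: a unified approach*, arXiv:1308.5149.
2. D. Romero, R. López-Valcarce, G. Leus, *Compression limits for random vectors with linearly parameterized second-order statistics*, arXiv:1311.0737.
3. P. Pal, P. P. Vaidyanathan, *Pushing the limits of sparse support recovery using correlation information*, IEEE Trans. Signal Process. 63 (2015).
4. H. B. Zarucha, P. Jung, G. Caire, *Robustness of covariance estimators with application in activity detection*, arXiv:2510.07044.
5. A. Fengler, S. Haghighatshoar, P. Jung, G. Caire, *Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver*, arXiv:1910.11266.
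6. A. Fengler, P. Jung, *On the restricted isometry property of centered self Khatri-Rao products*, arXiv:1905.09245.
7. F. Jaensch, P. Jung, *Robust recovery of sparse nonnegative weights from mixtures of positive-semidefinite matrices*, arXiv:2003.12005.
8. Z. Chen, F. Sohrabi, Y.-F. Liu, W. Yu, *Phase transition analysis for covariance-based massive random access with massive MIMO*, IEEE Trans. Inf. Theory 68 (2022).
9. S. Luo, J. Ma, C. Xu, X. Wang, *Precise analysis of covariance identifiability for activity detection in grant-free random access*, arXiv:2406.01138.
10. S. Foucart, H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.
11. A. Montanari, B. Saeed, *Universality of empirical risk minimization*, COLT 2022.
12. A. S. Bandeira, A. Maillard, *Exact threshold for approximate ellipsoid fitting of random points*, 2023.
13. T. Misiakiewicz, G. G. Wen, *The sharp SAT/UNSAT phase transition in random ellipsoid fitting*, arXiv:2608.10184.
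14. F. Koehler, Y. Sohn, *Universality and sharp thresholds for ellipsoid fitting*, arXiv:2608.27372.
15. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018, Chapters 4–8.
16. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth, *Learnability and the Vapnik–Chervonenkis dimension*, J. ACM 36 (1989).
17. R. Adamczak, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, *Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling*, Constr. Approx. 34 (2011).
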